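\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{\bf Weighted ergodic averages by telescoping squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Math. classification: 37A30, 28D05, 60F15.

\section{Introduction.}

This note gives a short proof of the main theorem of Durand and Schneider
\cite{DS} on weighted ergodic averages. Let $\theta=(\theta(k);k\in\NN)$ be a
bounded complex sequence and $u=(u_k;k\in\NN)$ a strictly increasing sequence of
integers. The hypothesis is that, for some $C$ and some $\delta<1$,
\begin{equation}
M_N:=\sup_{\alpha\in\RR}\left|\sum_{k=0}^{N-1}\theta(k)e^{2i\pi\alpha u_k}\right|
\leq CN^{\delta}\qquad\text{for all }N\geq1. \tag{$\cH_1$}
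\end{equation}
We take $\delta\geq0$, since otherwise Parseval's identity forces $\theta=0$.
For $u_k=k$, the classical examples are the Rudin--Shapiro sequence, with
$\delta=1/2$ \cite{Ru}, and the Thue--Morse sequence, with $\delta=\log3/\log4$
\cite{Ge}.

A {\it dynamical system} $(X,\cB,\mu,T)$ is a probability space with a
measure-preserving map $T$. We need $T$ to be invertible only if some $u_k$ is
negative, so that $T^{u_k}$ makes sense. We prove the following statement.

\begin{theo}
\label{main}
Assume that $\theta$ is bounded and that $\cH_1$ holds. Let $(X,\cB,\mu,T)$ be a
dynamical system, $f\in L^2(\mu)$ and $\beta>(1+\delta)/2$. Then
$$
\lim_{N\to+\infty}\frac1{N^\beta}\sum_{k=0}^{N-1}\theta(k)f(T^{u_k}x)=0
\qquad\text{for $\mu$-almost every }x.
$$
\end{theo}

Theorem 1 of \cite{DS} asserts this convergence in two cases: for
$f\in L^2(\mu)$ with $\beta=1$, and for $f\in L^{2+\varepsilon}(\mu)$ with
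$\beta>(2+\delta)/3$. Both are contained in Theorem \ref{main}, because
$L^{2+\varepsilon}(\mu)\subset L^2(\mu)$ and $(1+\delta)/2<(2+\delta)/3<1$.

The exponent $(1+\delta)/2$ is already known. It follows from the laws of large
numbers with rates of Cohen and Lin \cite{CL} and of Cohen, Jones and Lin
\cite{CJL}, and Darwiche and Schneider \cite[Theorem 2]{DaS} obtain it with a
logarithmic refinement. Our contribution is the proof. The usual method
establishes convergence along a subsequence and then controls the gaps. We
instead telescope the {\it square} of the sum. This treats all $N$ at once, and
leaves a single series to be integrated by the Cauchy--Schwarz inequality.

The elementary inequality involved is a discrete form of
$|F(t)|^2\leq|F(0)|^2+2\int_0^t|FF'|$, familiar from Gallagher's proof of the
large sieve \cite{Ga}. Integrating a deterministic inequality to bound a maximum
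is also a known idea for martingales (see \cite{ABPST}). We do not know of an
earlier proof of Theorem \ref{main} along these lines.

The same argument handles contractions, unbounded weights and other
normalizations, and it yields a maximal inequality.

\begin{prop}
\label{general}
Let $\theta$ be any complex sequence and $u$ any sequence of non-negative
integers. Let $0<a_1\leq a_2\leq\cdots$ tend to infinity, and assume that
$$
A:=\sum_{n\geq1}\frac{|\theta(n-1)|\,M_n}{a_n^2}<\infty .
$$
Let $U$ be a linear contraction of $L^2(\mu)$, $f\in L^2(\mu)$ and
$F_N=\sum_{k=0}^{N-1}\theta(k)U^{u_k}f$. Then $F_N/a_N\to0$ almost everywhere,
and
$$
\left\|\sup_{N\geq1}\frac{|F_N|}{a_N}\right\|_2\leq\sqrt{2A}\,\|f\|_2 .
$$
\end{prop}

The whole proof of Theorem \ref{main} is in Section \ref{proofmain}. Section
\ref{proofgeneral} proves Proposition \ref{general}, and Section
\ref{discussion} compares the argument with the earlier ones.

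\section{Almost everywhere convergence under Condition $\cH_1$}

\subsection{Proof of Theorem \ref{main}}
\label{proofmain}

Put $K=\sup_k|\theta(k)|$, $f_n=\theta(n-1)\,f\circ T^{u_{n-1}}$,
$F_n=f_1+\cdots+f_n$ and $F_0=0$. As in \cite{DS}, we start from the standard
norm bounds
\begin{equation}
\label{norms}
\|f_n\|_2\leq K\|f\|_2,\qquad \|F_n\|_2\leq Cn^\delta\|f\|_2 .
\end{equation}
The first holds because $T$ preserves $\mu$. For the second, the Gram matrix
$\langle f\circ T^j,f\circ T^k\rangle$ depends only on $j-k$. By Herglotz's
theorem \cite[Chapter I]{Kat}, its entries therefore equal
$\int e^{2i\pi(j-k)\alpha}\,d\mu_f(\alpha)$ for a positive measure $\mu_f$ on
$\RR/\ZZ$ of mass $\|f\|_2^2$. Hence
$\|F_n\|_2^2=\int|\sum_{k<n}\theta(k)e^{2i\pi\alpha u_k}|^2\,d\mu_f(\alpha)
\leq M_n^2\|f\|_2^2$.

\medskip

Since $F_{n-1}=F_n-f_n$, at every point of $X$ we have
\begin{equation}
\label{step}
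|F_n|^2-|F_{n-1}|^2=2\,\mathrm{Re}\bigl(f_n\overline{F_n}\bigr)-|f_n|^2
\leq2|f_nF_n| .
\end{equation}
Fix $s$ with $1+\delta<s<2\beta$. Summing (\ref{step}) gives, for all $N\geq1$,
$$
|F_N|^2\leq2\sum_{n=1}^N|f_nF_n|\leq2N^sG,
\qquad\text{where }\ G=\sum_{n\geq1}\frac{|f_nF_n|}{n^s}.
$$
By the Cauchy--Schwarz inequality and (\ref{norms}),
$$
\int_XG\,d\mu\leq\sum_{n\geq1}\frac{\|f_n\|_2\|F_n\|_2}{n^s}
\leq KC\|f\|_2^2\sum_{n\geq1}n^{\delta-s}<\infty .
$$
So $G(x)$ is finite for almost every $x$, and at such points
$|F_N(x)|^2/N^{2\beta}\leq2G(x)N^{s-2\beta}\to0$. \hfill$\Box$

\medskip

{\bf Remark.} It is noted in \cite{DS} that the case $\beta=1$ extends to
$f\in L^1(\mu)$ when the averages $\frac1N\sum_{k<N}g\circ T^{u_k}$ have an
almost everywhere limit $g^*$ for each $g\in L^1(\mu)$. To recover this, let
$g_m=|f|\chi_{\{|f|>m\}}$. Theorem \ref{main}, applied to
$f\chi_{\{|f|\leq m\}}$, gives $\limsup_N|F_N|/N\leq Kg_m^*$ almost everywhere.
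By Fatou's lemma $\int_Xg_m^*\,d\mu\leq\|g_m\|_1$, which tends to $0$ as
$m\to\infty$.

\subsection{Proof of Proposition \ref{general}}
\label{proofgeneral}

Put $f_n=\theta(n-1)U^{u_{n-1}}f$, so that
$\|f_n\|_2\leq|\theta(n-1)|\,\|f\|_2$. Von Neumann's inequality \cite{vN} states
that $\|P(U)\|\leq\max_{|z|=1}|P(z)|$ for every polynomial $P$ and every
contraction $U$ of a Hilbert space. It gives $\|F_n\|_2\leq M_n\|f\|_2$. By the
Cauchy--Schwarz inequality, $G=\sum_{n\geq1}|f_nF_n|/a_n^2$ has integral at most
$A\|f\|_2^2$. Summing (\ref{step}), we get
$$
\frac{|F_N|^2}{a_N^2}\leq2\sum_{n\geq1}\frac{|f_nF_n|}{\max(a_n,a_N)^2}\leq2G .
$$
This proves the maximal inequality. Wherever $G$ is finite, the middle series
tends to $0$ as $N\to\infty$, by dominated convergence. \hfill$\Box$

\medskip

{\bf Remark.} Let $\theta$ be bounded. If $M_N=O(N^\delta\log^\tau N)$ with
$0\leq\delta<1$ and $\tau\geq0$, we may take $a_N=N^{(1+\delta)/2}\log^H(N+1)$
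for any $H>(1+\tau)/2$. Theorem 2 of \cite{DaS} reaches the same two conclusions
for $H>3/2+\tau$. If $M_N=O(N/\log^\tau N)$ with $\tau>1$, we may take $a_N=N$,
which gives the first part of Theorem 3 of \cite{DaS}.

\subsection{Discussion about the earlier proofs}
\label{discussion}

The bounds (\ref{norms}) are the common starting point. The proofs differ in how
they pass from these to almost everywhere convergence.

Durand and Schneider first treat the times $N_j=[j^\gamma]$, for a suitably
chosen $\gamma$. Between $N_j$ and $N_{j+1}$ they cut $f$ at height $\sqrt j$.
They bound the lower part directly, and the upper part by H\"older's inequality
and a tail estimate. The last step is where $L^{2+\varepsilon}$ is needed.
Darwiche and Schneider use the times $2^j$, estimate all increments inside each
dyadic block, and apply M\'oricz's maximal inequality \cite{Mo}. Fan
\cite[Theorem 2]{Fa} treats $\beta=1$ under a weaker condition than $\cH_1$. He
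applies the Davenport--Erd\H{o}s--LeVeque theorem \cite{DEL} to bounded $f$, and
assumes a maximal inequality along $u$ to reach unbounded $f$.

The shortest alternative we know is the classical subsequence method of Weyl
\cite{We}, run without truncation. One balances two exponents to choose
$\gamma=1/(1-\delta)$ and sums a first series to handle $F_{N_j}$. One then
estimates $N_{j+1}-N_j$ and sums a second series to handle the blocks
$\sum_{N_j<n\leq N_{j+1}}|f_n|$. Finally one locates each $N$ in its block and
combines the two bounds.

In Section \ref{proofmain} there is no subsequence, so there are no gaps to
fill, and no truncation or maximal theorem is used. Inequality (\ref{step})
simply multiplies the two bounds in (\ref{norms}): each step increases $|F_n|^2$
by at most a non-negative function of integral $O(n^\delta)$. The first $N$
steps contribute $O(N^{1+\delta})$, and taking the square root gives the
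exponent $(1+\delta)/2$.

\begin{thebibliography}{ABPST}

\bibitem[ABPST]{ABPST} B. Acciaio, M. Beiglb\"ock, F. Penkner, W. Schachermayer
and J. Temme, {\it A trajectorial interpretation of Doob's martingale
inequalities}, Ann. Appl. Probab. 23 (2013), 1494--1505.

\bibitem[CJL]{CJL} G. Cohen, R. L. Jones and M. Lin, {\it On strong laws of
large numbers with rates}, Contemp. Math. 356 (2004), 101--126.

\bibitem[CL]{CL} G. Cohen and M. Lin, {\it Laws of large numbers with rates and
the one-sided ergodic Hilbert transform}, Illinois J. Math. 47 (2003),
997--1031.

\bibitem[DaS]{DaS} A. Darwiche and D. Schneider, {\it Convergence of weighted
ergodic averages}, arXiv:2007.01119.

\bibitem[DEL]{DEL} H. Davenport, P. Erd\H{o}s and W. J. LeVeque, {\it On Weyl's
criterion for uniform distribution}, Michigan Math. J. 10 (1963), 311--314.

\bibitem[DS]{DS} F. Durand and D. Schneider, {\it Ergodic averages with
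deterministic weights}, Ann. Inst. Fourier 52 (2002); arXiv:0808.0142.

\bibitem[Fa]{Fa} A.-H. Fan, {\it Weighted Birkhoff ergodic theorem with
oscillating weights}, Ergodic Theory Dynam. Systems 39 (2019);
arXiv:1705.02501.

\bibitem[Ga]{Ga} P. X. Gallagher, {\it The large sieve}, Mathematika 14 (1967),
14--20.

\bibitem[Ge]{Ge} A. O. Gelfond, {\it Sur les nombres qui ont des propri\'et\'es
additives et multiplicatives donn\'ees}, Acta Arith. 13 (1968), 259--265.

\bibitem[Kat]{Kat} Y. Katznelson, {\it An introduction to harmonic analysis},
3rd ed., Cambridge University Press, 2004.

\bibitem[Mo]{Mo} F. M\'oricz, {\it Moment inequalities and the strong laws of
large numbers}, Z. Wahrsch. Verw. Gebiete 35 (1976), 299--314.

\bibitem[vN]{vN} J. von Neumann, {\it Eine Spektraltheorie f\"ur allgemeine
Operatoren eines unit\"aren Raumes}, Math. Nachr. 4 (1951), 258--281.

\bibitem[Ru]{Ru} W. Rudin, {\it Some theorems on Fourier coefficients}, Proc.
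Amer. Math. Soc. 10 (1959), 855--859.

\bibitem[We]{We} H. Weyl, {\it \"Uber die Gleichverteilung von Zahlen mod.
Eins}, Math. Ann. 77 (1916), 313--352.

\end{thebibliography}

\end{document}
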